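\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb, enumerate}

\renewcommand \a{\alpha}
\renewcommand \b{\beta}
\newcommand \ga{\gamma}
\newcommand \n{\nabla}
\newcommand \la{\lambda}
\newcommand \ve{\varepsilon}
\newcommand \bc{\mathbb{C}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \Ric{\operatorname{Ric}}
\newcommand \Hom{\operatorname{Hom}}
\newcommand \ad{\operatorname{ad}}
\newcommand \so{\mathfrak{so}}
\newcommand \h{\mathfrak h}
\newcommand \m{\mathfrak m}
\newcommand \cT{\mathcal{T}}
\newcommand \sumi{\sum\nolimits_{(i)}}
\newcommand \sumh{\sum\nolimits_{h}}
\newcommand \sumk{\sum\nolimits_{k}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

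\begin{document}

\title[Weyl-Schouten Theorem for symmetric spaces: a short proof]{A short proof of the Weyl-Schouten Theorem for symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M_0$ be a symmetric space of dimension $n>5$ with no de Rham factors of constant curvature. Nikolayevsky showed that a Riemannian manifold is locally conformally equivalent to $M_0$ as soon as it has, at each point and up to a positive factor, the Weyl tensor of $M_0$. We give a short proof of this theorem which treats all the irreducible spaces at once. It rests on three contractions of the second Bianchi identity and needs neither restricted roots nor the classification of symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In this paper we give a new proof of Nikolayevsky's extension of the Weyl-Schouten Theorem to symmetric spaces. The classical theorem says that in dimension $n \ge 4$, a metric with zero Weyl tensor is locally conformally flat. To replace the flat model by a curved one, we use the following notion from \cite{Ndga}.

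\begin{definition*}
Let $M_0$ be a homogeneous Riemannian space and let $o \in M_0$. A smooth Riemannian manifold $M^n$ is \emph{Weyl homogeneous, modelled on $M_0$}, if each tangent space $T_xM^n$ admits a linear isometry onto $T_oM_0$ under which the Weyl tensors of $M^n$ and of $M_0$ agree up to a positive factor, which may depend on $x$.
\end{definition*}

Every metric in the conformal class of $M_0$ has this property, and the problem is whether, locally, there are any others. The corresponding problem for the full curvature tensor was studied in \cite{TV, KTV}. In particular, a manifold having the curvature tensor of an irreducible symmetric space at each point is locally isometric to that space. In the conformal case one has the following result.

\begin{theorem*}[Nikolayevsky \cite{Nsym}]
Suppose that a Riemannian symmetric space $M_0$ has dimension $n>5$ and that none of its de Rham factors has constant curvature. Then every smooth Weyl homogeneous manifold modelled on $M_0$ is locally conformally equivalent to $M_0$.
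\end{theorem*}

Before \cite{Nsym}, this was known for $\bc P^m, \; m \ge 4$, and its dual \cite{BG}, for the spaces of rank one \cite{Nampa}, and for compact simple groups and their duals \cite{Ndga}. The only proof of the general case known to us is the one in \cite{Nsym}. It reduces the Theorem to a linear system on $T_oM_0$, which it then solves separately in ranks one, two, and at least three. This involves a long analysis of restricted roots, the list of the spaces of rank two and of their totally geodesic submanifolds, computations in bases for $SO(5)/(SO(3) \times SO(2))$ and $G_2/SO(4)$, and individual arguments for the complex, quaternionic and Cayley projective spaces.

We keep the reduction of \cite{Ndga, Nsym}: Lemmas~\ref{l:frame} and~\ref{l:bianchi} and the statements of our three propositions are adapted from those papers, and all of them are proved below. What is new is the solution of the linear system for an irreducible $M_0$. We first diagonalise the Casimir operators of the holonomy algebra on the space of solutions. Three contractions of the system then give numerical relations between the Casimir eigenvalues, the eigenvalues of the curvature operator and $n$, and these relations are inconsistent for $n>5$. The first contraction, and the splitting of the system along the holonomy algebra, already occur in \cite[Section~4]{Nsym}. Our operators $B_i$ are versions of Gauduchon's conformal weight operator, and their expression through Casimir operators is borrowed from the theory of Weitzenb\"ock formulas \cite{SW}. We also replace the cohomology of Lie triple systems and Roter's theorem on parallel Weyl tensors, both used in \cite{Nsym}, by short direct arguments.

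\smallskip

In Section~\ref{s:geo} the Theorem is derived from the algebraic Proposition~\ref{p:main}. Section~\ref{s:red} reduces that proposition to irreducible spaces. These are treated in Section~\ref{s:irred} by means of Lemma~\ref{l:rel}, which is proved in Section~\ref{s:rel}.

\section{Proof of the Theorem}
\label{s:geo}

For a Euclidean space $\m$ we put $(X \wedge Y)Z=\<X,Z\>Y-\<Y,Z\>X$ and give $\so(\m)$ the inner product $\<U,U'\>=-\frac12\Tr(UU')$. Then $\<U,X \wedge Y\>=\<UX,Y\>$ and $[U,X \wedge Y]=UX \wedge Y+X \wedge UY$. Throughout, $e_k$ is an orthonormal basis, $\sigma_{XYZ}$ is the cyclic sum, and a number also stands for the corresponding multiple of the identity.

We regard the curvature tensor of $M^n$ as the symmetric operator $R^M$ on $\so(T_xM^n)$ given by $R^M(X \wedge Y)=\n_{[X,Y]}-[\n_X,\n_Y]$. With this sign, $\Ric Y=\sum_k R^M(e_k \wedge Y)e_k$. For a symmetric operator $\tau$ let $S_\tau U=\tau U+U\tau$, so that $S_\tau(X \wedge Y)=\tau X \wedge Y+X \wedge \tau Y$. The Weyl tensor is $W^M=R^M-S_\rho$, where the Schouten tensor $\rho$ is a linear combination of $\Ric$ and the identity.

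Let $R$ and $W$ be the curvature and the Weyl operators of $M_0$ on $\so(\m)$, where $\m=T_oM_0$. An element $A \in \so(\m)$ acts on $R$ by $A \cdot R=[\ad_A,R]$. Denote $\h$ the image of $R$, so that $\h^\perp$ is its kernel. We use the following standard facts on symmetric spaces without a flat factor (see \cite[Chapters~IV, V]{Hel} and \cite[Chapters~7, 10]{Bes}).
\begin{itemize}
  \item $\h$ is a subalgebra of $\so(\m)$, the holonomy algebra, and $h \cdot R=0$ for $h \in \h$.
  \item The de Rham decomposition gives orthogonal splittings $\m=\oplus_{s=1}^N \m_s$ and $\h=\oplus_{s=1}^N \h^s$. Here $\h^s$ is the image of the curvature operator $R_s$ of the $s$-th factor. The operator $R$ equals $R_s$ on $\so(\m_s)$ and vanishes on $\m_s \wedge \m_t$ for $s \ne t$.
  \item $\h^s$ acts irreducibly on $\m_s$, the operator $R_s$ is semidefinite, and its Ricci operator is a nonzero scalar.
  \item (Cartan) If a linear isometry between tangent spaces of two locally symmetric spaces preserves the curvature tensor, then it is the differential of a local isometry.
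\end{itemize}
By the assumption of the Theorem, no $R_s$ is a scalar. Hence $\h^s \ne \so(\m_s)$. Also $\dim \m_s \ge 4$, since an Einstein space of lower dimension has constant curvature.

\begin{lemma}\label{l:frame}
Let $M_0$ be as in the Theorem and let $M^n$ be Weyl homogeneous, modelled on $M_0$. After a conformal change of the metric, $M^n$ has a smooth orthonormal frame near each point, relative to which $R^M=R+S_\tau$ for a smooth field $\tau$ of symmetric operators.
\end{lemma}

\begin{proof}
The Schouten tensor of $M_0$ is a scalar on each $\m_s$, while $R_s$ is not a scalar, so $W \ne 0$. The function $f=\|W^M\|/\|W\|$ is then smooth and positive. Multiplying the metric by $f$ divides $W^M$ by $f$. For the new metric, the components of $W^M$ in any smooth local orthonormal frame define a smooth map to the orbit of $W$ under $O(\m)$, which is an embedded submanifold. The projection of $O(\m)$ onto this orbit has smooth local sections, so we can rotate the frame to get $W^M=W$. Now take $\tau$ to be the difference of the two Schouten tensors.
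\end{proof}

Fix such a metric and such a frame $e_k$, and use the frame to identify the tangent spaces with $\m$. Let $\cT=\Hom(\m,\so(\m))$. At each point define $K,\Phi \in \cT$ by
\begin{equation*}
K_Ze_k=\n_Ze_k, \qquad \<\Phi_ZX,Y\>=\<(\n_X\tau)Y-(\n_Y\tau)X,Z\>.
\end{equation*}
Given any $\Phi \in \cT$, we define $\phi:\Lambda^2\m \to \m$ by $\<\phi(X,Y),Z\>=\<\Phi_ZX,Y\>$.

\begin{lemma}\label{l:bianchi}
For all $X,Y,Z \in \m$,
\begin{gather}
\sigma_{XYZ}\<\Phi_XY,Z\>=0, \label{eq:cyc}\\
\sigma_{XYZ}\big((K_Z \cdot R)(X \wedge Y)+\phi(X,Y) \wedge Z\big)=0. \label{eq:bi}
\end{gather}
\end{lemma}

\begin{proof}
The first equation holds because $\n_Z\tau$ is symmetric. The components of $R$ in our frame are constant, so $\n_ZR^M=K_Z \cdot R+S_{\n_Z\tau}$. As $\sigma_{XYZ}S_{\n_Z\tau}(X \wedge Y)=\sigma_{XYZ}\,\phi(X,Y) \wedge Z$, the second Bianchi identity gives \eqref{eq:bi}.
\end{proof}

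We call a pair $(K,\Phi) \in \cT \oplus \cT$ satisfying \eqref{eq:cyc} and \eqref{eq:bi} a \emph{solution}.

\begin{proposition}\label{p:main}
Let $M_0$ be as in the Theorem. Then for every solution, $\Phi=0$ and $K$ takes values in $\h$.
\end{proposition}

\begin{proof}[Proof of the Theorem assuming Proposition~\ref{p:main}]
The connection form $K$ takes values in the subalgebra $\h$ at every point, hence so does the curvature $R^M=R+S_\tau$. Thus the image of the symmetric operator $S_\tau$ lies in $\h$, and so $S_\tau \h^\perp=0$. In other words, $\tau$ anticommutes with $\h^\perp$. Since $[\h,\h^\perp] \subset \h^\perp$, the same is true of $[h,\tau]$ for every $h \in \h$. Therefore $\tau^2$ and $\tau[h,\tau]$ commute with $\h^\perp$.

The subalgebra generated by $\h^\perp \ne 0$ is normalised by both $\h$ and $\h^\perp$, so it is the whole simple algebra $\so(\m)$. It follows that $\tau^2$ and $\tau[h,\tau]$ are scalars. The second one is zero, as it has zero trace. Suppose that $\tau \ne 0$ at some point. Then $\tau$ is invertible there, so it commutes with $\h$ and is a scalar on each $\m_s$. But $\tau$ anticommutes with $\h^\perp \cap \so(\m_s) \ne 0$, so all these scalars vanish, a contradiction.

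Hence $R^M=R$ and $\n_ZR^M=K_Z \cdot R=0$. By Cartan's theorem, the metric chosen in Lemma~\ref{l:frame} is locally isometric to that of $M_0$.
\end{proof}

\section{Proof of Proposition~\ref{p:main}: reducible case}
\label{s:red}

Let $\pi_s$ be the orthogonal projection to $\m_s$, and put $K_Z^s=\pi_sK_Z|_{\m_s} \in \so(\m_s)$.

\begin{proposition}\label{p:red}
Suppose that $M_0$ has $N \ge 2$ de Rham factors, none of constant curvature, and let $(K,\Phi)$ be a solution. Then $\Phi=0$, every $K_Z$ preserves every $\m_s$, and $K_Z^s \cdot R_s=0$ for $Z \perp \m_s$.
\end{proposition}

\begin{proof}
We make the same two substitutions as in \cite[Section~3]{Nsym}. Note that if each of $X,Y,U,V$ lies in one of the $\m_s$, then $\<R(X \wedge Y)U,V\>=0$ unless all four lie in the same one.

First take $X,Y \in \m_s$ and $Z,V \perp \m_s$. Applying \eqref{eq:bi} to $V$ and projecting to $\m_s$ we get
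\begin{equation}\label{eq:red1}
R_s(X \wedge Y)\pi_sK_ZV-(X \wedge Y)\pi_s\Phi_VZ+\<Z,V\>\pi_s\phi(X,Y)=0.
\end{equation}
If $Z \perp V$, then $p=\pi_sK_ZV$ and $q=\pi_s\Phi_VZ$ satisfy $R_s(X \wedge Y)p=(X \wedge Y)q$ for all $X,Y \in \m_s$. Taking the trace in $X$ gives $q=\kappa p$, where $(\dim \m_s-1)\kappa$ is the Einstein constant of $R_s$. So $p$ is annihilated by the image of $R_s-\kappa$. The vectors with this property form an $\h^s$-invariant subspace of $\m_s$, which is proper as $R_s \ne \kappa$. Hence $p=q=0$. A bilinear form vanishing on orthogonal pairs is a multiple of the inner product, so there are $p_s,q_s \in \m_s$ such that
\begin{equation}\label{eq:red2}
\pi_sK_ZV=\<Z,V\>p_s, \qquad \pi_s\Phi_ZV=\<Z,V\>q_s, \qquad \text{for all } Z,V \perp \m_s.
\end{equation}

Next take $Z \in \m_s$ and $X,Y \in \m_t$, where $t \ne s$. By \eqref{eq:red2} and skew-symmetry, $\pi_tK_XZ=-\<p_s,Z\>X$ and $\pi_t\phi(Z,X)=-\<q_s,Z\>X$, and likewise for $Y$. The $\so(\m_t)$-component of \eqref{eq:bi} therefore reads
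\begin{equation*}
K_Z^t \cdot R_t=2\<p_s,Z\>R_t+2\<q_s,Z\>.
\end{equation*}
The left-hand side is a commutator with $R_t$, so it is orthogonal, relative to the trace form, both to $R_t$ and to the identity. Thus both sides vanish. In particular $K_Z^t \cdot R_t=0$, and $p_s=q_s=0$ because $R_t$ is not a scalar.

Now let $X \in \m_s$ and $V \in \m_t$, where $t \ne s$. A vector $Z$ from any one factor is orthogonal to $\m_s$ or to $\m_t$, so \eqref{eq:red2} gives $\<K_ZV,X\>=\<\Phi_ZV,X\>=0$. Hence all the $K_Z$ and $\Phi_Z$ preserve every $\m_s$. Finally, let $X,Y \in \m_s$. Then \eqref{eq:cyc} shows that $\phi(X,Y)=\Phi_YX-\Phi_XY \in \m_s$, and \eqref{eq:red1} with $Z=V \ne 0$ shows that $\pi_s\phi(X,Y)=0$. So $\Phi=0$.
\end{proof}

\section{Proof of Proposition~\ref{p:main}: irreducible case}
\label{s:irred}

\begin{proposition}\label{p:irre}
Let $M_0$ be an irreducible symmetric space of dimension $n \ge 4$ and let $(K,\Phi)$ be a solution. Suppose that $n>5$ or that $\Phi=0$. Then $\Phi=0$ and $K$ takes values in $\h$.
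\end{proposition}

This implies Proposition~\ref{p:main} for a reducible $M_0$ as well. Indeed, by Proposition~\ref{p:red}, the map $X \mapsto K_X^s$ on $\m_s$, together with $\Phi=0$, is a solution for the $s$-th factor. So is the map $X \mapsto \<X,e\>K_Z^s$, for any $e \in \m_s$ and $Z \perp \m_s$. Hence $K_Z^s \in \h^s$ for all $s$ and all $Z \in \m$, and so $K_Z \in \h$.

From now on $M_0$ is irreducible. Equations \eqref{eq:cyc} and \eqref{eq:bi} persist when $R$ and $\Phi$ are multiplied by the same nonzero constant, so we may assume that $R \ge 0$ and $\Ric=1$.

Let $r_i>0$ be the distinct nonzero eigenvalues of $R$ and $\h_i$ their eigenspaces. As $R$ commutes with $\ad_\h$, the $\h_i$ are pairwise commuting ideals of $\h=\oplus_i\h_i$. In each $\h_i$ choose an orthogonal basis of elements of squared length $r_i$. We write $\sumi$ for the sum over the elements $h$ of this basis, and $\sumh$ for the sum over all the bases. In any representation of $\h$, the Casimir operator $\sumi h^2$ commutes with $\h$. On $\m$ it is symmetric, so by irreducibility it is a scalar $-c_i<0$. We have
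\begin{equation}\label{eq:R}
R(X \wedge Y)=\sumh\<hX,Y\>h, \qquad \sum\nolimits_i c_i=-\sumh h^2=\Ric=1, \qquad \Tr R=\frac n2.
\end{equation}
By the first Bianchi identity, $\sumh h(X \wedge Y)hZ=R(Z \wedge X)Y+R(Y \wedge Z)X=-R(X \wedge Y)Z$. This gives the well-known formula (compare \cite[Section~2]{PS})
\begin{equation}\label{eq:cas}
-\tfrac12\sumh \ad_h^2=1-R \quad \text{on } \so(\m).
\end{equation}

We give $\cT$ the inner product $\<\Psi,\Psi'\>=\sum_k\<\Psi_{e_k},\Psi'_{e_k}\>$ and identify $\Psi \in \cT$ with the trilinear form $\Psi(X,Y,Z)=\<\Psi_XY,Z\>$. The components of $\Psi$ with values in $\h_i$ and in $\h^\perp$ are denoted $\Psi^{(i)}$ and $\Psi^\perp$. The operator $R$ acts on $\cT$ through the values. Define a symmetric operator $T$ on $\cT$ by
\begin{equation*}
(T\Psi)(X,Y,Z)=\Psi(Y,Z,X)+\Psi(Z,X,Y).
\end{equation*}
Then $1+T$ is the cyclic sum, so $1+T \ge 0$ and $(1+T)T=2(1+T)$. Equation \eqref{eq:cyc} says that $T\Phi=-\Phi$.

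An element $h \in \h$ acts on $\cT$ by the skew-symmetric operators
\begin{equation*}
(\a_h\Psi)_Z=[h,\Psi_Z], \qquad (\b_h\Psi)_Z=-\Psi_{hZ}, \qquad \ga_h=\a_h+\b_h.
\end{equation*}
The representations $\a$ and $\b$ commute with each other, and the natural representation $\ga$ commutes with $T$ and $R$. Put
\begin{equation}\label{eq:BCE}
B_i=\sumi\a_h\b_h, \qquad C_i=-\tfrac12\sumi\a_h^2, \qquad E_i=B_i-C_i=\tfrac12\Big(c_i+\sumi\ga_h^2\Big).
\end{equation}
The $C_i$ commute with all the $\a_h$ and $\b_h$, and the $E_i$ and $B_i$, with all the $\ga_h$. All these operators respect the decomposition $\Psi=\Psi^\perp+\sum_i\Psi^{(i)}$. From \eqref{eq:cas} and the fact that $[\h_i,\h_j]=0$ for $j \ne i$ we obtain
\begin{equation}\label{eq:C}
\sum\nolimits_i C_i=1-R, \qquad C_i\Psi^{(i)}=(1-r_i)\Psi^{(i)}, \qquad C_j\Psi^{(i)}=E_j\Psi^{(i)}=0 \quad (j \ne i).
\end{equation}

Since $\h \cdot R=0$, we may replace $K$ by $K^\perp$ in any solution. The solutions with $K=K^\perp$ form a $\ga$-invariant linear space, and so do those among them with $\Phi=0$. On either space the $E_i$ are commuting symmetric operators. It is therefore enough to prove that $K=\Phi=0$ for a solution such that
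\begin{equation}\label{eq:eigen}
K=K^\perp, \qquad E_iK=\ve_iK, \qquad E_i\Phi=\ve_i\Phi,
\end{equation}
with some real numbers $\ve_i$. For such a solution we put
\begin{equation*}
d=n-3, \qquad \ve=\sum\nolimits_i\ve_i, \qquad \la=\frac{1+\ve}{d}.
\end{equation*}

\begin{lemma}\label{l:rel}
Let $n \ge 4$ and let $(K,\Phi)$ be a nonzero solution satisfying \eqref{eq:eigen}. Then:
\begin{enumerate}[\rm 1.]
  \item \label{it:1}
  $K \ne 0$, and for all $i$,
  \begin{equation}\label{eq:I}
  \Phi^\perp=-\la K, \qquad d\ve\,\Phi^{(i)}=\ve r_i(TK)^{(i)}.
  \end{equation}
  \item \label{it:2}
  $\la \ne 0$, and for all $i$,
  \begin{equation}\label{eq:II}
  (2C_i-\ve_iT)(\Phi+r_iK)=0.
  \end{equation}
  \item \label{it:3}
  If $n>4$ and $\Phi^{(i)}=0$ for some $i$, then $C_iK \ne 0$ and
  \begin{equation}\label{eq:III}
  (r_i+\la-\ve)C_iK=(r_i+\ve)\ve_iK.
  \end{equation}
  If $\Phi^{(i)}=0$ for all $i$, then $\la<0$.
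\end{enumerate}
\end{lemma}

We postpone the proof to Section~\ref{s:rel}.

\begin{proof}[Proof of Proposition~\ref{p:irre}]
Let $(K,\Phi)$ be a nonzero solution satisfying \eqref{eq:eigen}. By Lemma~\ref{l:rel}, $\Phi^\perp=-\la K \ne 0$. This proves the proposition under the assumption $\Phi=0$. It remains to reach a contradiction when $d \ge 3$.

\smallskip

\emph{Case 1: $\Phi^{(i)} \ne 0$ for some $i$.} By \eqref{eq:C}, $\ve_j=0$ for all $j \ne i$, so $\ve_i=\ve$. In view of \eqref{eq:I}, the $\h_i$-component of \eqref{eq:II} is $(2(1-r_i)+\ve-d\ve)\Phi^{(i)}=0$. Writing $r=r_i$, we get
\begin{equation}\label{eq:r}
2(1-r)=(d-1)\ve.
\end{equation}
Only one of the eigenvalues can satisfy \eqref{eq:r}, so $\Phi^{(j)}=0$ for all $j \ne i$. If such a $j$ exists, then $C_jK \ne 0$, and equations \eqref{eq:II} and \eqref{eq:III} for this index give $r_j=\la$ and $r_j+\la=\ve$. Then $\ve=2\la$, that is, $\ve=2/(d-2)$, and \eqref{eq:r} makes $r$ negative, which is impossible.

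So $\h=\h_i$. Then $C_i=1-R$ and $R\Phi=r(\Phi+\la K)$, and by \eqref{eq:r}, equation \eqref{eq:II} becomes
\begin{equation}\label{eq:case1}
d\ve\,\Phi+2r(1-\la)K=\ve r\,TK.
\end{equation}
Here $\ve \ne 0$, as otherwise $\la=1/d \ne 1$ and $K=0$. Also $(1+T)K \ne 0$, as otherwise $\Phi$ would be a multiple of $K$, contrary to $\Phi^{(i)} \ne 0$. Applying $1+T$ to \eqref{eq:case1} we find $1-\la=\ve$. Hence $\ve=\frac{d-1}{d+1} \ge \frac12$, and $r \le \frac12$ by \eqref{eq:r}. Equation \eqref{eq:case1} now reads $d\,\Phi=r(T-2)K$, and its inner product with $K$ gives
\begin{equation*}
(1+\ve)\|K\|^2=3r\|K\|^2-r\<(1+T)K,K\><3r\|K\|^2.
\end{equation*}
Thus $\frac32 \le 1+\ve<3r \le \frac32$, a contradiction.

\smallskip

\emph{Case 2: $\Phi^{(i)}=0$ for all $i$.} Then $\Phi=-\la K$ with $\la<0$, so $TK=-K$. As $r_i-\la>0$, equation \eqref{eq:II} gives $\ve_iK=-2C_iK$. Summing over $i$ we get $\ve=-2$, and so $\la=-1/d$. Now \eqref{eq:III} becomes $(3r_i-2-1/d)C_iK=0$, where $C_iK \ne 0$. So $R$ has a single nonzero eigenvalue
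\begin{equation*}
r=\frac{2d+1}{3d}=\frac{2n-5}{3(n-3)}<1.
\end{equation*}
From $r\dim\h=\Tr R=n/2$ we obtain
\begin{equation*}
8\dim\h=\frac{12n(n-3)}{2n-5}=6n-3-\frac{15}{2n-5}.
\end{equation*}
For $n>5$ this forces $n=10$ and $\dim\h=7$. On the other hand, as $r \ne 1$, equation \eqref{eq:cas} shows that the compact Lie algebra $\h$ has trivial centre, so it is semisimple. This is a contradiction, because a compact simple Lie algebra has dimension $3$ or at least $8$.
\end{proof}

\begin{remark}
The two cases account for the exceptional behaviour of $SU(3)/SO(3)$, for which $d=2$ and $r=\frac56$. They give $\ve=\frac13$ and $\ve=-2$, respectively, and both return $r=\frac56$. The Casimir operator $-\sumh\ga_h^2$ equals $1-2\ve$ on a solution and $l(l+1)/6$ on the irreducible $\so(3)$-module of dimension $2l+1$, so $l=1$ or $l=5$. These are the modules of solutions, of dimensions $3$ and $11$, found with the help of a computer in \cite[Section~8]{Nsym}.
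\end{remark}

\section{Proof of Lemma~\ref{l:rel}}
\label{s:rel}

We first record five identities on $\cT$. Put $B=\sum_iB_i$ and $v(\Psi)=\sum_k\Psi_{e_k}e_k$.

\begin{lemma}\label{l:id}
For all $\Psi \in \cT$ and $Z \in \m$, and for all $i$,
\begin{gather}
\sumk[\Psi_{e_k},R(e_k \wedge Z)]=-(B\Psi)_Z, \qquad \sumk[\Psi_{e_k},e_k \wedge Z]=v(\Psi) \wedge Z-(T\Psi)_Z, \label{eq:tr}\\
\sumi\a_hT\a_h=E_iT, \qquad \sumi\a_hT\b_h=-C_iT, \qquad \sumi\a_hB\b_h=B_i(B-1+r_i). \label{eq:sand}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:R}, the first sum in \eqref{eq:tr} is $\sumh[h,\Psi_{hZ}]=-(B\Psi)_Z$. The second one is $v(\Psi) \wedge Z+\sum_ke_k \wedge \Psi_{e_k}Z$, and the inner product of the last term with $X \wedge Y$ is $\<\Psi_XZ,Y\>-\<\Psi_YZ,X\>=-(T\Psi)(Z,X,Y)$.

Let $h_1,h_2,h_3$ be the actions of $h$ on the three arguments of a trilinear form, so that $\b_h=h_1$, $\a_h=h_2+h_3$ and $\sumi h_j^2=-c_i$. The operator $T$ is the sum of two cyclic permutations $t$ of the arguments. For each of them, $t\a_h=(h_1+h_j)t$, where $j$ is $2$ or $3$. Hence
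\begin{equation*}
\sumi\a_ht\a_h=\sumi(h_1h_2+h_1h_3+h_2h_3+h_j^2)\,t=\tfrac12\Big(c_i+\sumi\ga_h^2\Big)t,
\end{equation*}
which proves the first identity of \eqref{eq:sand}. As $\b_h=\ga_h-\a_h$ and $\ga_h$ commutes with $T$, the second sum in \eqref{eq:sand} is $(B_i-2C_i)T-E_iT=-C_iT$.

Finally, $B$ commutes with $\ga_h$ and with $\sumi\a_h^2$, so
\begin{equation*}
\sumi\a_hB\b_h-B_iB=\sumi\a_h[B,\b_h]=\sumi\a_h[\a_h,B]=\tfrac12\sumi[\a_h,[\a_h,B]].
\end{equation*}
This equals $(r_i-1)B_i$, since $\frac12\sumi\ad_h^2$ is $r_i-1$ on $\h_i$ and zero on the other ideals $\h_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rel}]
By \eqref{eq:BCE}, \eqref{eq:C} and \eqref{eq:eigen} we have $BK=(1+\ve)K=d\la K$. We contract \eqref{eq:bi} once with the metric and twice with an element of $\h_i$.

\smallskip

1. Put $Z=e_k$ in \eqref{eq:bi}, apply the result to $e_k$ and sum over $k$. Every $K_X \cdot R$ is an algebraic curvature operator whose Ricci operator is $[K_X,\Ric]=0$, so we get
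\begin{equation*}
\sumk(K_{e_k} \cdot R)(X \wedge Y)e_k=d\,\phi(X,Y)-(X \wedge Y)v(\Phi).
\end{equation*}
The trace of this equation in $X$ is $0=(2n-4)\<v(\Phi),Y\>$, so $v(\Phi)=0$. Using the symmetry of the operators $K_{e_k} \cdot R$ and then \eqref{eq:tr}, we obtain
\begin{equation*}
d\,\Phi_Z=\sumk(K_{e_k} \cdot R)(e_k \wedge Z)=-(BK)_Z+R\big((TK)_Z-v(K) \wedge Z\big).
\end{equation*}
In particular, $K=0$ would imply $\Phi=0$. Moreover, $v(\ga_hK)=hv(K)$, so $\ve_iv(K)=v(E_iK)=0$ for every $i$, and hence $\ve v(K)=0$. Equations \eqref{eq:I} follow by taking components.

\smallskip

2. By \eqref{eq:cyc}, $\phi(X,Y)=\Phi_YX-\Phi_XY$, so \eqref{eq:bi} can be written as
\begin{equation}\label{eq:F}
F(X,Y,Z):=\sigma_{XYZ}[K_Z,R(X \wedge Y)]=\sigma_{XYZ}\big(R[K_Z,X \wedge Y]+[\Phi_Z,X \wedge Y]\big).
\end{equation}
The $3$-form $F$ takes values in $[\h^\perp,\h] \subset \h^\perp$. Take the inner product of \eqref{eq:F} with $h \in \h_i$. As $\<[\Psi_Z,X \wedge Y],h\>=(\a_h\Psi)(Z,X,Y)$, the result is
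\begin{equation}\label{eq:val}
(1+T)\a_h(\Phi+r_iK)=0.
\end{equation}
By \eqref{eq:sand}, $\sumi\a_h(1+T)\a_h=E_iT-2C_i$, so \eqref{eq:val} implies \eqref{eq:II}. It also implies that
\begin{equation*}
\sum\nolimits_i r_i\sumi\<(1+T)\a_hK,\a_hK\>=\sumh\<\a_h(1+T)\a_h\Phi,K\>=-(2+\ve)\<\Phi,K\>=(2+\ve)\la\|K\|^2.
\end{equation*}
Suppose that $\la=0$, that is, $\ve=-1$. As $1+T \ge 0$, we get $(1+T)\a_hK=0$ for all $h \in \h$. Then $0=\sumh\a_h(1+T)\a_hK=-(2+T)K$, so $K=0$, a contradiction.

\smallskip

3. Let $\Phi^{(i)}=0$ and $h \in \h_i$. We now substitute $h=\frac12\sum_ke_k \wedge he_k$ for the first two arguments in \eqref{eq:F}. Define $F^h \in \cT$ by $F^h_Z=\frac12\sum_kF(e_k,he_k,Z)$. For any operator $P$ on $\so(\m)$, this substitution turns $\sigma_{XYZ}[\Psi_Z,P(X \wedge Y)]$ into
\begin{equation*}
[\Psi_Z,Ph]+\sumk[(\b_h\Psi)_{e_k},P(e_k \wedge Z)].
\end{equation*}
We use this for $(\Psi,P)=(K,R)$ and for $(\Psi,P)=(\Phi,1)$, and evaluate the sums by \eqref{eq:tr}. The vector $v(\b_h\Phi)=-\frac12\sum_k\phi(e_k,he_k)$ is zero, since its inner product with $Z$ is $-\<\Phi_Z,h\>$. So the $\h^\perp$-component of \eqref{eq:F} gives
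\begin{equation}\label{eq:arg}
-F^h=(r_i\a_h+B\b_h)K=\big((\a_h+T\b_h)\Phi\big)^\perp.
\end{equation}
Apply $\a_h$ and sum over the basis of $\h_i$. By \eqref{eq:sand} we get
\begin{equation}\label{eq:argsum}
-\sumi\a_hF^h=-2r_iC_iK+(r_i+\ve)B_iK=-C_i\Phi^\perp=\la C_iK.
\end{equation}
As $B_iK=C_iK+\ve_iK$, this proves \eqref{eq:III}.

Suppose that $n>4$ and $C_iK=0$. Then $\a_hK=0$ for all $h \in \h_i$. Also $\a_h\Phi=0$, because $\Phi+\la K$ takes values in $\oplus_{j \ne i}\h_j$. So $\b_h$ acts on $K$ and $\Phi$ as $\ga_h$, which commutes with $B$ and $T$, and \eqref{eq:arg} becomes $d\la\,\b_hK=\la\,\b_hK$. As $\la \ne 0$ and $d>1$, we get $\b_hK=0$. Then $c_iK=-\sumi\b_h^2K=0$, a contradiction.

Finally, suppose that $\Phi^{(i)}=0$ for all $i$. By \eqref{eq:R}, $F(X,Y,Z)=-\sigma_{XYZ}\sumh\<hX,Y\>(\a_hK)_Z$. Taking the inner product of this expression with $F$ and using \eqref{eq:argsum} we find
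\begin{equation*}
\tfrac16\sum\nolimits_{j,k,l}\|F(e_j,e_k,e_l)\|^2=-\sumh\<F^h,\a_hK\>=\sumh\<\a_hF^h,K\>=-\la\|K\|^2.
\end{equation*}
Hence $\la \le 0$, and so $\la<0$ by assertion~\ref{it:2}.
\end{proof}

\end{document}
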